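\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[arrow,curve,matrix]{xy}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\p}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\Oo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\map}{\dashrightarrow}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\begin{document}

\title[Cubic scrolls and rationality]{Cubic scrolls, a $3\times5$ matrix and the rationality of the cubic fourfolds of discriminant 42}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer calculation, of the theorem of Russo and Staglian\`o that every cubic fourfold in the Hassett divisor $\mathcal C_{42}$ is rational. A general such cubic contains a surface of degree 9 with five nodes. The nodes provide the five columns of a $3\times5$ matrix of cubic forms, and the kernel of this matrix maps the cubic birationally onto a linear section of $\GG(1,4)$.
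\end{abstract}

\maketitle

\section*{Introduction}

It is still not known which smooth complex cubic fourfolds are rational. The very general one is irrational by \cite{KKPY}, and the rational ones fill a countable union of closed subsets of the moduli space by \cite{dFF,KT}. The search for these subsets has been guided by Hassett's divisors $\mathcal C_d$ whose members have an associated K3 surface \cite{Has}, although according to the recent preprint \cite{OAI} such a surface does not guarantee rationality when $d$ is large.

The list of these divisors begins with $d=14,26,38,42$. Rationality goes back to Fano \cite{Fano} for $d=14$, and is due to Russo and Staglian\`o for $d=26,38$ \cite{RS1} and for $d=42$ \cite[Theorem 5.12]{RS2}. In the last case they construct, through a chain of birational maps and starting from an example of Hoff and Staglian\`o \cite{HS}, a surface of degree 9 and sectional genus 2 with five nodes. They then find a congruence of 8-secant twisted cubics to it. The equations of the surface, the existence of a smooth cubic through it, the tangent spaces in the parameter count and the congruence itself are all obtained with \emph{Macaulay2}. To our knowledge this is the only proof available.

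Here we prove the same statement, that every cubic fourfold in $\mathcal C_{42}$ is rational, by hand; see Theorem \ref{main}. The only calculation in coordinates is that of three $2\times2$ minors. No result of \cite{RS2} is used, but two ideas are taken from there: the type of surface to look for, and the observation in \cite[Remark 5.7]{RS2} that such a surface meets a cubic scroll along a curve of degree 9.

We turn this observation into a definition. A five-nodal cubic section of a scroll $\Delta\subset\p^4$ is extended in one step to a surface $S\subset\p^5$. The union $\Sigma=S\cup\Delta$ is much simpler than $S$, since it is arithmetically Cohen--Macaulay. Its eight cubic equations can be written down from the nodes, and they come arranged in a $3\times5$ matrix. They give the map $\varphi$ below, while the kernel of the matrix gives $\psi$:
\[
\xymatrix@C=1.4cm{
\p^5\ar@{-->}[r]^-{\varphi}\ar@{-->}[dr]_-{\mu}&Z\subset\p^7\ar@{-->}[d]^{\psi}\\
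&W\subset\GG(1,4).}
\]
The map $\varphi$ is birational, and $Z$ is cut out by two linear combinations of the maximal minors. It follows that $Z$ is ruled by lines over a linear section $W$ of the Grassmannian, which is rational (Theorem \ref{ruled}). A single identity, \eqref{Psi}, produces a ninth cubic through $S$ and shows that it too is linear on these lines. Hence a general cubic through $S$ is birational to $W$. The scroll also gives the bound on deformations which shows that these cubics are dense in $\mathcal C_{42}$ (Theorem \ref{dense}). The trisecant flops and the models of K3 surfaces of \cite{RS2} are not needed for rationality and are not discussed.

Smooth varieties with the invariants of $\Sigma$ have been studied before: by Staglian\`o \cite{Sta} as base loci of cubo-cubic transformations, and by Truong and Yen \cite{TY} through rank three Ulrich bundles on cubics in $\mathcal C_{18}$. We use such a bundle to compute the degree of $Z$.

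\section{Preliminaries}

\subsection{The divisor $\mathcal C_{42}$ and specialization of rationality}
We work over $\CC$. Let $\mathcal V\subset\p^{55}$ parametrize the smooth cubics $X\subset\p^5$, and let $h$ be the hyperplane class of $X$. Apart from textbook material we use two results.

\begin{thm}[{\cite[Theorem 1.0.1]{Has}}]\label{hassett}
The cubics $X$ such that $H^4(X,\mathbb Z)\cap H^{2,2}(X)$ has a saturated sublattice of rank two and discriminant $42$ containing $h^2$ form an irreducible hypersurface $\mathcal V_{42}\subset\mathcal V$. Its image in the moduli space is $\mathcal C_{42}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{KT}, together with \cite{dFF}}]\label{special}
In a smooth projective family over a complex variety, the points with rational fiber form a countable union of closed subsets.
\end{thm}

\subsection{The cubic scroll}\label{scroll}
Let $R=\CC[x_0,\dots,x_5]$ and $\p^4=\{x_0=0\}\subset\p^5$. We use the standard bilinear dot product and the cross product of triples. Put
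\[
N=\begin{pmatrix}N_1\\N_2\end{pmatrix}=\begin{pmatrix}x_1&x_2&x_4\\x_2&x_3&x_5\end{pmatrix},\qquad Q=N_1\times N_2 .
\]
The ideal $I_\Delta=(x_0,Q_1,Q_2,Q_3)$ defines the smooth cubic scroll $\Delta\subset\p^4$. The following facts are classical.
\begin{enumerate}[(a)]
\item The ring $R/I_\Delta$ is Cohen--Macaulay with $h$-vector $(1,2)$. The linear syzygies of $Q$ are the combinations of $N_1$ and $N_2$. For $0\ne m\in\CC^3$ the two entries of $Nm$ are linearly independent.
\item The row space of $N$ gives a morphism $\epsilon:\Delta\to\p^2$, which is the blow-up of a point. The exceptional curve is the directrix line $x_1=x_2=x_3=0$, and hyperplane sections correspond to conics through the point. The bundle $\omega_\Delta(2)$ is that of a ruling.
\item The vertex of a quadric of $\p^4$ containing $\Delta$ is a point or the directrix. Indeed, up to automorphisms of $\Delta$ the quadric is $x_2x_5-x_3x_4$ or $x_1x_3-x_2^2$.
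\end{enumerate}

\subsection{A quintic del Pezzo surface with a polarization of degree 9}\label{dP}
Let $T\subset\p^1\times\p^2$ be given, in coordinates $(s:t)$ and $(a:b:c)$, by
\[
sa^2+(s+t)b^2+(s-t)c^2=0 .
\]
This is the plane blown up at the four base points of a pencil of conics, so it has no nonzero vector fields. Let $f$ and $l$ be the pull-backs of the hyperplane classes of $\p^1$ and $\p^2$, and let $H=2f+l$. Then $H$ is very ample, $K_T=-f-l$, and
\[
K_T+H=f,\qquad H^2=9,\qquad H\cdot K_T=-7,\qquad K_T^2=5,\qquad c_2(T)=7 .
\]
A smooth $C\in|H|$ has genus 2, and $|f|$ cuts on it the canonical pencil.

Put $M=\bigoplus_kH^0(T,kH)$. By Kodaira vanishing $H^1(T,kH)=0$ for all $k$, and $\dim M_k=1+(9k^2+7k)/2$ for $k\ge0$. Thus $\dim M_1=9$, $\dim M_2=26$, and $M$ is Cohen--Macaulay with $h$-vector $(1,6,2)$. The space $M_1$ is that of the forms of bidegree $(2,1)$.

\section{A surface of degree 9 with five nodes glued to a cubic scroll}

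\subsection{Construction of the surface}
Choose $x_0\in M_1$ with smooth zero locus $C$, a base point free line bundle $A$ of degree 3 on $C$, a basis $\alpha_0,\alpha_1$ of $H^0(A)$, and sections
\[
e\in H^0(C,H-2A)\simeq\CC^2,\qquad n\in H^0(C,H-A)\simeq\CC^4 .
\]
Since $M_1\to H^0(C,H)$ is surjective, we can choose $x_1,\dots,x_5\in M_1$ with
\begin{equation}\label{data}
\begin{pmatrix}x_1&x_2&x_4\\x_2&x_3&x_5\end{pmatrix}\Big|_C=\begin{pmatrix}\alpha_0\\ \alpha_1\end{pmatrix}\begin{pmatrix}e\alpha_0&e\alpha_1&n\end{pmatrix}.
\end{equation}
These choices form an irreducible family. Let $\nu=(x_0:\dots:x_5):T\map\p^5$, so that $C$ is mapped into $\Delta$. We often omit $\nu^*$ from the notation. By \eqref{data} we have $\nu^*Q=x_0q$ for a triple $q=(q_1,q_2,q_3)$ of elements of $M_1$.

\begin{prop}\label{general}
For general choices the following hold.
\begin{enumerate}[\rm(i)]
\item The map $\nu$ is a morphism, and $\nu|_C$ is the normalization of a curve $\overline C\in|\Oo_\Delta(3)|$. The singularities of $\overline C$ are five nodes $p_1,\dots,p_5$, which span $\p^4$ and lie off the directrix.
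\item No canonical divisor of $C$ is mapped, as a scheme, to a point or into the directrix.
\item The sections $x_0,\dots,x_5,q_1,q_2,q_3$ form a basis of $M_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For general $A$ the pencil $|H-2A|$ of degree 3 is base point free and different from $|A|$. As 3 is prime, the two pencils map $C$ birationally onto its image in $\p^1\times\p^1$. So a general $e$ vanishes at three points lying in different fibers of $\alpha=(\alpha_0:\alpha_1)$, and a general $n$ does not vanish there. Hence $\nu$ is a morphism, $\nu|_C$ is birational onto its image $\overline C$, and $\overline C$ meets the directrix at three smooth points.

The complement of the directrix in $\Delta$ is the total space of $\Oo_{\p^1}(1)$, and there $\nu|_C$ is given by $\alpha$ and $n/e$. Since $H^1(C,H-2A)=0$, the restriction of $n$ to any fiber of $\alpha$ can be prescribed. So mapping a subscheme of length $k$ of a fiber, on which $e$ is invertible, to a point imposes $k-1$ linear conditions on $n$. For general $n$ this happens neither for a whole fiber nor for one of the finitely many nonreduced subschemes of length two. Thus $\nu|_C$ is an immersion with at most double points. On the curve of pairs $p\ne p'$ with $\alpha(p)=\alpha(p')$ and $e(p),e(p')\neq0$, the sections $(n/e)(p)-(n/e)(p')$ have no base point. By Bertini's theorem a general one has simple zeros, none involving a ramification point of $\alpha$. This says that the double points are nodes.

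The curve $\overline C$ has degree 9 and meets a ruling three times. So it lies in $|\Oo_\Delta(3)|$, has arithmetic genus 7, and has five nodes. A hyperplane of $\p^4$ through all of them would meet $\overline C$ with multiplicity at least 10 without containing it, which is impossible.

(ii) Such a divisor would be contained in a member of $|A|$ or of $|H-2A|$. But a pencil $|K_C+p|$ has a base point.

(iii) The condition is open, so one example suffices. Set $s=1$, $\beta=1+t$, $\gamma=1-t$, and take
\[
x_0=t\beta b+\gamma c,\qquad
N=\begin{pmatrix}-t\beta b&ta&\beta b+t\gamma c\\ ta&tb-t^2c&(t^2-1)a\end{pmatrix}.
\]
Over each point of $\p^1$ the equation $x_0=0$ defines a line through $(1:0:0)$, and this line is never a component of the conic. Writing $(a:b:c)=(w:\gamma:-t\beta)$, we see that $C$ is integral and birational to
\[
w^2=(t^2-1)(t^3+t^2-t+1).
\]
The quintic has distinct roots, so $C$ has geometric genus 2 and is smooth. On $C$ the second row of $N$ is $w/(t^2-1)$ times the first. This function has degree 3, with simple poles at $t=1,-1,\infty$, so $N|_C$ has the form \eqref{data}. Substituting $a^2=-\beta b^2-\gamma c^2$ in the three minors gives
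\[
q=(tc-t^2b,\ t^2a,\ t^2c).
\]
Now $x_2,x_5,q_2$ span $\langle a,ta,t^2a\rangle$, while $q_3,x_3,x_1,q_1,x_0,x_4$ yield successively $t^2c$, $tb$, $t^2b$, $tc$, $c$, $b$.
\end{proof}

From now on the choices are general. We put $S=\nu(T)$ and $\Sigma=S\cup\Delta$, and let $I=I_S\cap I_\Delta$ be the ideal of $\Sigma$.

\subsection{The equations of the union $\Sigma$}
Fix vectors representing the nodes $p_i$, and let $y_1,\dots,y_5$ be the dual basis of $\langle x_1,\dots,x_5\rangle$. Let $p_i',p_i''\in C$ be the points over $p_i$. Define the \emph{jump} of $g\in M_k$ at $p_i$ by
\[
\partial_i(g)=(g/y_i^k)(p_i')-(g/y_i^k)(p_i''),\qquad\text{and put}\qquad r_i=\partial_i(q)\in\CC^3 .
\]
Jumps vanish on $\nu^*R$. A line bundle of degree 9 on $C$ separates any four points, so any two jumps are independent on $M_1$. By Proposition \ref{general}(iii), \emph{the vectors $r_i$ are pairwise linearly independent}.

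\begin{lema}\label{quadrics}
No quadric contains $S$, and $\nu^*R_2$ consists of the elements of $M_2$ whose five jumps vanish. The map $G\mapsto\nu^*G/x_0$ is an isomorphism $I_\Delta/I\to M(-1)$.
\end{lema}

\begin{proof}
By Proposition \ref{general}(iii) the map $(I_\Delta)_2\to M_1$ is bijective, so $I_2=0$. A quadric through $S$ contains $\overline C$ and therefore $\Delta$, so there is none. Thus $\nu^*R_2$ has codimension $26-21=5$ in $M_2$. We have $\partial_i(y_iq)=r_i\neq0$ and $\partial_j(y_iq)=0$ for $j\ne i$. Hence the five jumps cut out $\nu^*R_2$, and $M_2=R_1M_1$. In view of its $h$-vector, the $R$-module $M$ is generated in degrees at most 2. So it is generated by $1,q_1,q_2,q_3$, and the injective map $I_\Delta/I\to M(-1)$ is onto.
\end{proof}

\begin{prop}\label{resolution}
The surface $\Sigma$ is arithmetically Cohen--Macaulay, and its ideal has a resolution
\[
0\to R(-6)^2\to R(-4)^9\to R(-3)^8\to I\to0 .
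\]
\end{prop}

\begin{proof}
Lemma \ref{quadrics} gives an exact sequence
\begin{equation}\label{glue}
0\to M(-1)\to R/I\to R/I_\Delta\to0 .
\end{equation}
So $R/I$ is Cohen--Macaulay with $h$-vector $(1,3,6,2)$. Since $(1+3z+6z^2+2z^3)(1-z)^3=1-8z^3+9z^4-2z^6$, the minimal resolution of $I$ has the form
\[
0\to R(-5)^{k}\oplus R(-6)^2\to R(-4)^{9+j}\oplus R(-5)^{k}\to R(-3)^8\oplus R(-4)^{j}.
\]
Dualizing gives the minimal resolution of the canonical module $\omega$ of $R/I$, and $k$ is the number of linear relations between the two generators of $\omega_0$. If $k=0$ then $j=0$, since otherwise the dual resolution would have a zero column.

The dual of \eqref{glue} maps $\omega$ to $\bigoplus_iH^0(T,f+iH)$, and identifies $\omega_0$ with $H^0(T,f)=\langle s,t\rangle$. A linear relation would therefore give $\ell_0,\ell_1\in R_1$ with $\nu^*\ell_0=sg$ and $\nu^*\ell_1=tg$, where $0\ne g\in H^0(T,H-f)$. As $g|_C\ne0$, the function $\ell_1/\ell_0$ would have degree 2 on $C$. On the other hand, the moving part of the pencil $\langle\ell_0,\ell_1\rangle$ on $\Delta$ has degree $d=1$, $2$ or $3$, and self-intersection at most $0$, $1$ or $3$ respectively. It has intersection number $3d$ with $\overline C$, whose points have multiplicity at most 2. So $\ell_1/\ell_0$ has degree at least $3$, $6-2$ or $9-6$ on $C$, a contradiction.
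\end{proof}

\begin{prop}\label{local}
The map $\nu$ is an immersion, and $S$ is singular only at $p_1,\dots,p_5$, where it has two branches with independent tangent planes. In suitable analytic coordinates the ideal of $\Sigma$ is
\begin{equation}\label{forms}
(z_1,z_2,z_3),\qquad(z_1,z_2,z_3z_4),\qquad(z_1,z_2z_3,z_3z_4,z_4z_5)
\end{equation}
at a point of $\Sigma\setminus\overline C$, at a smooth point of $\overline C$, and at a node, respectively. A general cubic through $\Sigma$ is smooth.
\end{prop}

\begin{proof}
By Lemma \ref{quadrics} we have $x_0M_1\subset\nu^*R_2$, so $\nu$ embeds $T\setminus C$ in $\p^5\setminus\p^4$. Along $C$ it is an immersion, because $\nu|_C$ is one and $x_0$ is an equation of $C$. Suppose that tangent vectors at $p_i'$ and $p_i''$ have the same image. Testing them on $x_0M_1$ shows that both are tangent to $C$, and then both are zero because $p_i$ is a node.

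At a smooth point of $\overline C=S\cap\Delta$ the two smooth surfaces have distinct tangent planes, which gives the second form. At a node, choose coordinates in which the branches of $S$ are the $(z_2,z_4)$-plane and the $(z_3,z_5)$-plane, and those of $\overline C$ are the $z_2$-axis and the $z_5$-axis. Then $\Delta$ has equations $z_i=z_2z_5g_i(z_2,z_5)$ for $i=1,3,4$. Replacing these $z_i$ by $z_i-z_2z_5g_i$ preserves the description of $S$ and makes $\Delta$ the $(z_2,z_5)$-plane. This gives the third form.

The ideal $I$ is generated by $I_3$. So a general cubic in $I_3$ is smooth off $\Sigma$, and being singular at a point of the three kinds imposes 3, 2 and 1 conditions. These points vary in dimension 2, 1 and 0.
\end{proof}

\subsection{A $3\times5$ matrix of cubics and a ninth cubic through $S$}
All jumps of the triple $y_i\,q\times r_i$ vanish, since $r_i\times r_i=0$. By Lemma \ref{quadrics} it is the pull-back of a triple of quadrics $G_i$. The triples
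\[
v_i=y_i\,Q\times r_i-x_0G_i,\qquad i=1,\dots,5,
\]
therefore have entries in $I_3$. Let $V$ be the $3\times5$ matrix with columns $v_i$. For $u=(u_1,\dots,u_5)$ put $\rho(u)=\sum u_iy_ir_i$. Then $Vu\equiv Q\times\rho(u)$ modulo $x_0$, and so
\begin{equation}\label{Psi}
\rho(u)\cdot Vu=x_0\,\Psi(u),
\end{equation}
where $\Psi$ is a quadratic form in $u$ with coefficients in $(I_S)_3$.

\begin{prop}\label{ninth}
There is a cubic $F$ with $(I_S)_3=I_3\oplus\CC F$. Moreover $\Psi=F\Psi_0+\Psi_1$, where $\Psi_0$ is a nonzero quadratic form with constant coefficients and $\Psi_1$ has coefficients in $I_3$.
\end{prop}

\begin{proof}
A cubic through $S$ restricts on $\Delta$ to a multiple of the equation of $\overline C$, so $\dim(I_S)_3/I_3\le1$. It remains to show that some coefficient of $\Psi$ lies outside $I_3$. Suppose not. Then the coefficients of $u_iu_j$ in \eqref{Psi}, namely
\[
y_j\,(r_j\cdot v_i)+y_i\,(r_i\cdot v_j)-x_0\Psi_{ij}=0\qquad(i<j),
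\]
are ten linear syzygies of $I_3$. By Proposition \ref{resolution} they satisfy a nontrivial linear relation, with coefficients $c_{ij}=c_{ji}$. Thus $\sum_{i\ne j}c_{ij}\,r_j\cdot v_i=0$ for each $j$. Modulo $x_0$ this says that $\sum_{i\neq j}c_{ij}y_i\,r_i\times r_j$ is a linear syzygy of $Q$, hence a combination of the rows of $N$. Evaluating at $p_i$, we find that $c_{ij}\,r_i\times r_j$ lies on the line $\epsilon(p_i)\subset\CC^3$. By symmetry it also lies on $\epsilon(p_j)$. These lines are distinct, since the nodes are off the directrix. As $r_i\times r_j\ne0$, all the $c_{ij}$ vanish, a contradiction.
\end{proof}

\section{The birational map defined by the cubics through $\Sigma$}

Let $\varphi:\p^5\map\p^7$ be given by $I_3$. Let $Z$ and $Y\subset Z$ be the closures of the images of $\p^5$ and of $\p^4$. We can regard $V$ as a matrix of linear forms on $\p^7$.

\subsection{The image of the hyperplane spanned by the scroll}

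\begin{prop}\label{minors}
The ten maximal minors of $V$ are linearly independent and generate the homogeneous ideal of $Y$.
\end{prop}

\begin{proof}
Restriction to $\p^4$ is injective on $I_3$, because $S$ lies on no quadric. The entries of $v_i$ restrict to cubics spanning $\{y_i\,m\cdot Q:m\in r_i^\perp\}$. We thus get a map
\[
\textstyle\bigoplus_ir_i^\perp\to I_3|_{\p^4},\qquad(m_i)\mapsto\big(\sum y_im_i\big)\cdot Q,
\]
between spaces of dimensions 10 and 8. Its kernel consists of linear syzygies of $Q$. So the map is onto, and the kernel is spanned by the two rows of $N=\sum y_iN(p_i)$. Dually, $N(p_i)r_i=0$ and $\p^7$ is the space of lines in
\[
\textstyle\big\{(\zeta_i)\in\bigoplus_i\CC^3/\CC r_i\ :\ \sum N(p_i)\zeta_i=0\big\}.
\]
In these terms $v_i=\zeta_i\times r_i$, and $\varphi(y)=(y_iQ(y))_i$ for $y\in\p^4$.

Let $Y'$ be the scheme defined by the minors. It is the union, over $[m]\in\p^2$, of the linear spaces $\Lambda_m=\{m\cdot v_1=\dots=m\cdot v_5=0\}$. If $m$ is proportional to no $r_i$, then
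\[
\Lambda_m=\{(y_im)_i:N(y)m=0\},
\]
which is a plane by \ref{scroll}(a). It lies in $Y$, because $Q(y)$ is a nonzero multiple of $m$ when $N(y)m=0$ and $y\notin\Delta$; and these planes cover a dense subset of $Y$. If $m=r_j$, then $\zeta_j$ is arbitrary and $\zeta_i=y_im$ for $i\ne j$. On these six parameters the two equations $\sum N(p_i)\zeta_i=0$ are independent, again by \ref{scroll}(a). So $\Lambda_{r_j}\simeq\p^3$.

Every component of the locus of maximal minors of a $3\times5$ matrix has codimension at most 3. Hence $Y'$ has support $Y$ and codimension exactly 3. The Eagon--Northcott complex is then a minimal resolution \cite[Theorem A2.10]{Eis}, so the minors are independent and generate an unmixed ideal. At a general point of $Y$ the columns $y_i\,m\times r_i$ span $m^\perp$, so $V$ has rank exactly two. Near such a point $Y'$ is isomorphic to the incidence scheme $\{([m],\zeta):\zeta\in\Lambda_m\}$, which is a $\p^2$-bundle over $\p^2\setminus\{[r_1],\dots,[r_5]\}$. So $Y'$ is generically reduced and the ideal is prime.
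\end{proof}

\subsection{The image of $\p^5$}
Let $B$ be the blow-up of $\p^5$ along $\Sigma$. Then $\varphi$ becomes a morphism $B\to\p^7$; let $D$ be the pull-back of a hyperplane.

\begin{prop}\label{degree}
The map $\varphi:\p^5\map Z$ is birational, and $\deg Z=9$.
\end{prop}

\begin{proof}
Let $X$ be a general cubic through $\Sigma$. By Proposition \ref{resolution} the surface $\Sigma$ is Cohen--Macaulay and $\omega_\Sigma$ is generated by two sections. Since $H^0(\omega_\Sigma)=\operatorname{Ext}^1(\I_{\Sigma/X}(3),\Oo_X)$, Serre's construction gives a vector bundle $\E$ of rank three on $X$ with
\[
0\to\Oo_X^2\to\E\to\I_{\Sigma/X}(3)\to0 .
\]
Let $c_i$ be the Chern classes of $\F=\E(-1)$. Then $c_1=0$ and $c_2=[\Sigma]-3h^2$, so $h^2c_2=3$. The Todd class of $X$ begins with $1+\frac32h+\frac54h^2$, and Riemann--Roch reads
\[
\chi(\F(k))=3\chi(\Oo_X(k))-\tfrac34(2k^2+6k+5)+\tfrac14(2k+3)\,hc_3+\tfrac1{12}c_2^2 .
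\]
The resolution of $I$ shows that $\chi(\F)=\chi(\F(-1))=0$. Hence $hc_3=0$ and $c_2^2=9$.

Let $\xi$ be the tautological class on the bundle $\p(\E)$ of rank one quotients of $\E$. The two sections of $\E$ cut out a subscheme which maps isomorphically to $X$ off $\Sigma$, and which has dimension at most 3 over $\Sigma$. So $\xi^2$ is the class of the closure of the graph of $\varphi|_X$, and
\[
D^5=\xi^6=15h^4-15h^2c_2+6hc_3+c_2^2=9 .
\]
In particular $\varphi$ is generically finite. We conclude by a well known argument, see \cite{HKS,Ver}. Over $\p^5\setminus\Sigma$ the graph of $\varphi$ is defined by the syzygies of $I$, which are linear. So the fibers of $\varphi$ are open subsets of linear spaces, and the general one is a point.
\end{proof}

\begin{prop}\label{ci}
The ideal of $Z$ is generated by two linear combinations of the maximal minors of $V$.
\end{prop}

\begin{proof}
Let $B=B_5\supset B_4\supset\dots\supset B_1$ be cut out successively by general members of $|D|$. They are integral by Bertini's theorem. Counting generators in \eqref{forms} shows that the preimage of $\overline C$ in $B$ has dimension at most 3, so the curve $B_1$ misses it. Off this preimage $B$ is the blow-up of a smooth surface, so it is smooth with canonical class $-2D$. Hence $B_1$ is smooth with canonical class $2D$. It has degree 9 and genus 10, and $|D|$ is birational on it.

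A nondegenerate curve of degree 9 in $\p^r$ with $r\ge4$ has genus at most 7, by Castelnuovo's bound. So for $k=0,1,2,3$ the numbers $h^0(B_1,kD)$ are at most $1,4,10,18$. Applying $h^0(B_{j+1},kD)\le\sum_{i=0}^kh^0(B_j,iD)$ four times gives the bounds
\[
(1,5,15,33),\quad(1,6,21,54),\quad(1,7,28,82),\quad(1,8,36,118).
\]
The space of cubic forms on $\p^7$ has dimension 120, so two independent cubics contain $Z$. They contain $Y$, so by Proposition \ref{minors} they are combinations of the minors. They are irreducible, since $Y$ lies on no quadric. Their complete intersection has dimension 5 and degree 9, so it equals $Z$.
\end{proof}

\subsection{The ruling of $Z$ by lines}
Off $Y$ the matrix $V$ has rank three. Its kernel defines a morphism $\psi:\p^7\setminus Y\to\GG(1,4)$ to the Grassmannian of lines in $\p(\CC^5)$, whose Pl\"ucker coordinates are the minors up to sign. Proposition \ref{ci} says that $Z\setminus Y=\psi^{-1}(W)$ for a linear section $W=\GG(1,4)\cap\p^7$.

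\begin{thm}\label{ruled}
The variety $W$ is an irreducible rational fourfold, and the lines it parametrizes cover $\p(\CC^5)$. The closure of a general fiber of $\psi:Z\map W$ is a line.
\end{thm}

\begin{proof}
Let $W'\subset W$ be the closure of $\psi(Z\setminus Y)$. The fiber of $\psi$ over a line $\p(U)$ is open in the linear space $\{VU=0\}\subset\p^7$, which is defined by six equations. So over a smooth dense open subset of $W'$ these spaces form a $\p^k$-bundle $P$ with $k\ge1$, and $P\to Z$ is birational.

We claim that $k=1$. The induced birational map $g:P\map\p^5$ is a morphism in codimension one. Let $E\subset P$ be a prime divisor, let $a_E\geq 0$ be the order of the Jacobian of $g$ along $E$, and let $m_E=\ord_E(\I_\Sigma)$. Then
\[
\textstyle\omega_P(2)\simeq\Oo_P\big(\sum_E(a_E-2m_E)E\big).
\]
Suppose $m_E\ge1$, and take coordinates as in \eqref{forms} at the image of a general point of $E$. The pull-back of $\bigwedge_idz_i/z_i$ has at most a simple pole along $E$. Each ideal in \eqref{forms} contains three squarefree monomials in disjoint sets of variables. Therefore
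\[
\textstyle a_E+1\ge\sum_i\ord_E(z_i)\ge3m_E\ge2m_E+1 .
\]
So $\omega_P(2)$ has a nonzero section. On a general fiber this bundle is $\Oo_{\p^k}(1-k)$, which proves the claim.

Thus $\dim W'=4$. The minors are independent and $Z$ lies on only two independent cubics, so $W'$ spans $\p^7$ and has degree at least 4. Hyperplane sections of $\GG(1,4)$ are integral, so $W$ has pure dimension 4 and degree 5. Since $\GG(1,4)$ contains no $\p^4$, we get $W=W'$.

The lines of $W$ through any point of $\p(\CC^5)$ are cut out by two linear equations in a $\p^3$. So there always are some, and by a dimension count those through a general point form a $\p^1$. Intersecting the lines with a general hyperplane makes $W$ birational to a $\p^1$-bundle over $\p^3$, locally trivial in the Zariski topology. Hence $W$ is rational.
\end{proof}

\section{Rationality of the cubics in $\mathcal C_{42}$ via the $3\times5$ matrix}

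\subsection{A general cubic fourfold in $\mathcal C_{42}$ contains a surface $S$}
We count parameters as in \cite{Nuer} and \cite[Theorem 5.9]{RS2}. The next lemma replaces the machine calculation of a tangent space. Let $\N^*$ be the kernel of $\nu^*\Omega_{\p^5}\to\Omega_T$.

\begin{lema}\label{conormal}
We have $h^0(T,\N^*(2H+f))\le2$.
\end{lema}

\begin{proof}
Restrict a section to $C$ and evaluate it on vectors tangent to $\Delta$. This gives a section of $\ker(\nu|_C^*\Omega_\Delta\to\Omega_C)(2H+f)$. Since $f|_C=K_C$, this line bundle is $\nu|_C^*\omega_\Delta(2)=A$. As $h^0(A)=2$, it suffices to show that a section $\sigma$ with image zero in $H^0(A)$ vanishes.

For $\tau\in\p^1$ put $\lambda_\tau=\tau_0t-\tau_1s$, and let $\Gamma_\tau=\{\lambda_\tau=0\}$ be the fiber of $\pi:T\to\p^1$. For $g\in H^0(T,l)$, Lemma \ref{quadrics} gives a unique quadric $G_{\tau,g}\in(I_\Delta)_2$ with pull-back $x_0\lambda_\tau^2g$. Its differential along $\Gamma_\tau$ is a section $dG_{\tau,g}$ of $\nu^*\Omega_{\p^5}(2)|_{\Gamma_\tau}$. This is linear in $g$ and quadratic in $\tau$, so after a twist we get a map of vector bundles
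\[
\theta:H^0(T,l)\otimes\Oo_{\p^1}(-1)\to\pi_*\big(\nu^*\Omega_{\p^5}\otimes\Oo_T(2H+f)\big).
\]

\emph{The map $\theta$ is injective on every fiber.} Suppose that $g\ne0$ and that all partial derivatives of $G=G_{\tau,g}$ vanish on the scheme $\Gamma_\tau$. If $G|_{\p^4}\ne0$, the canonical divisor $\Gamma_\tau\cap C$ is mapped into the vertex of $G|_{\p^4}$, contrary to \ref{scroll}(c) and Proposition \ref{general}(ii). So $x_0$ divides $G$. But then the singular locus of $G$ lies in $\p^4$, whereas $\nu(\Gamma_\tau)$ does not.

\emph{For general $\tau$ the value of $\sigma$ lies in the image of $\theta$.} The curve $\Gamma=\Gamma_\tau$ is embedded as a smooth conic. It meets $\Delta$ at two points $p,p'$, which are off the directrix and on different rulings. The section $\sigma|_\Gamma$ is conormal to $\Gamma$, and $\Gamma$ is a complete intersection. Hence $\sigma|_\Gamma=dG$ for a quadric $G$ through $\Gamma$. By the assumption on $\sigma$, the restriction $G|_\Delta$ is singular at $p$ and $p'$. A plane quartic singular at three noncollinear points is a quadratic expression in the conics through them. So by \ref{scroll}(b), $G|_\Delta$ is a quadratic expression in the three linear forms vanishing on $\Gamma$. Subtracting this expression does not change $dG$ along $\Gamma$, and allows us to assume $G\in I_\Delta$. Since $dG$ is conormal to $T$, the section $\nu^*G$ vanishes doubly on $\Gamma$. So $G=G_{\tau,g}$ for some $g$.

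It follows that $\sigma$ is a global section of the subbundle $\operatorname{im}\theta\simeq\Oo_{\p^1}(-1)^3$. Hence $\sigma=0$.
\end{proof}

\begin{thm}\label{dense}
The smooth cubics containing a projective transform of one of the surfaces $S$ form a dense constructible subset of $\mathcal V_{42}$.
\end{thm}

\begin{proof}
Let $X$ be a smooth cubic through $S$; these exist by Proposition \ref{local}. Let $\N_X$ be the normal bundle of the immersion $T\to X$. It has rank two, determinant $3H+K_T=2H+f$, and
\[
c_2(\N_X)=6H^2+3H\cdot K_T+K_T^2-c_2(T)=31 .
\]
The five double points are transverse in $X$, so $S^2=31+2\cdot5=41$. The lattice $\langle h^2,S\rangle$ has discriminant $3\cdot41-9^2=42$. It is saturated because 42 is squarefree. So $X\in\mathcal V_{42}$.

Twisting the conormal sequence by $\det\N_X$ gives
\[
0\to\omega_T\to\N^*(2H+f)\to\N_X\to0 .
\]
Since $H^1(\omega_T)=0$, Lemma \ref{conormal} yields $h^0(\N_X)\le2$. As $T$ has no vector fields, the scheme of morphisms $T\to X$ has dimension at most 2 at $\nu$.

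The choices of $C$, of $A$, of $e$ up to scalars, and of $n$ up to scalars and modulo $eH^0(A)$ depend on $8+2+1+2=13$ parameters. They can be recovered from any projective transform of $\nu$: the nodes span the hyperplane which cuts out $\overline C$, and the quadrics through $\overline C$ cut out $\Delta$. So the projective transforms of the maps $\nu$ form a constructible family of dimension at least $13+35=48$. By Proposition \ref{ninth}, the pairs consisting of such a map and a smooth cubic through its image form a family of dimension at least $48+8=56$. Its image in $\mathcal V_{42}$ has dimension at least 54, and is dense by Theorem \ref{hassett}.
\end{proof}

\begin{Remark}
An earlier description of $\mathcal C_{42}$, by scrolls of degree 9 with eight nodes, is due to Lai \cite{Lai}. It was used by Farkas and Verra \cite{FV} in their study of K3 surfaces of genus 22.
\end{Remark}

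\subsection{Rationality of the cubic fourfolds in $\mathcal C_{42}$}

\begin{thm}\label{main}
All cubic fourfolds belonging to $\mathcal C_{42}$ are rational.
\end{thm}

\begin{proof}
By Proposition \ref{degree} and Theorem \ref{ruled}, the map $\mu=\psi\circ\varphi$ identifies a dense open subset $P^\circ$ of $\p^5$ with an open subset of a $\p^1$-bundle over an open subset of $W$. On the fibers, $I_3$ gives the complete system of linear forms.

The lines of $W$ cover $\p(\CC^5)$, so the generic one does not lie on the quadric $\Psi_0=0$ of Proposition \ref{ninth}. Choose $u\in\CC(W)^5$ on the generic line with $\Psi_0(u)\ne0$. Then $Vu=0$ by the definition of $\mu$, and \eqref{Psi} gives
\[
F=-\Psi_1(u)/\Psi_0(u).
\]
The right side is a combination of elements of $I_3$ with coefficients in $\CC(W)$. So every cubic through $S$ restricts to a linear form on the general fiber. For a general cubic $X$ through $S$ this form is nonzero and its zero lies in $P^\circ$. Since $X$ is irreducible, $\mu|_X:X\map W$ is birational, and $X$ is rational.

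A dense open subset of an irreducible complex variety is not covered by countably many proper closed subsets. So by Theorem \ref{special} every smooth cubic through $S$ is rational. By Theorem \ref{dense} the same then holds on a dense open subset of $\mathcal V_{42}$, and by Theorem \ref{special} on all of $\mathcal V_{42}$.
\end{proof}

\begin{Remark}
As forms on $\p^5$, the minors of $V$ have degree 9, lie in $I_S^3$ and are divisible by $x_0$. So $\mu$ is given by octics with triple points along $S$. This is the type of linear system, with target a linear section of $\GG(1,4)$, which was found by computer in \cite{RS2}.
\end{Remark}

\end{document}
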